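\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\He}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title[Ingham's theorem on the Heisenberg group]{A short proof of Ingham's theorem\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Bagchi, Ganguly, Sarkar and Thangavelu on the decay of the operator valued Fourier transform of a compactly supported function on the Heisenberg group. Necessity is reduced to Jensen's formula by testing the Fourier transform on translated Gaussians, and sufficiency is obtained by convolving dilates of a single bump function. Neither Laguerre functions nor Chernoff type theorems are used.
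\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform of a nontrivial compactly supported function on $\R$ cannot decay exponentially, but it can come close to doing so. The following uncertainty principle of Ingham \cite{I} says how close.

\begin{thm}[Ingham]\label{ingham}
Suppose that $\Theta:[0,\infty)\to[0,\infty)$ decreases to zero. Some nonzero $f\in C_c(\R)$ satisfies $|\widehat f(y)|\le Ce^{-|y|\Theta(|y|)}$ precisely when $\int_1^\infty\Theta(t)t^{-1}dt<\infty$.
\end{thm}

Bhowmik, Ray and Sen \cite{BRS} extended this result to $\R^n$ and to step two nilpotent Lie groups. On the Heisenberg group $\He^n$ their version concerns the decay of the Hilbert--Schmidt norm of $\widehat f(\lambda)$ in the central parameter $\lambda$. One can instead compare the operator $\widehat f(\lambda)$ with a function of the Hermite operator $H(\lambda)=-\Delta_{\R^n}+\lambda^2|\xi|^2$. Ganguly and Thangavelu \cite{GT2} proved a uniqueness theorem of this kind under an additional decay assumption in $\lambda$. The exact analogue of Theorem \ref{ingham} is the following main result of Bagchi, Ganguly, Sarkar and Thangavelu \cite[Theorem 1.3]{BGST}.

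\begin{thm}[Bagchi--Ganguly--Sarkar--Thangavelu]\label{main}
Suppose that $\Theta:[0,\infty)\to[0,\infty)$ decreases to zero. Then $\int_1^\infty\Theta(t)t^{-1}dt<\infty$ if and only if there are a nonzero $f\in C_c(\He^n)$ and a constant $C$ such that
\begin{equation}\label{decay}
\widehat f(\lambda)^*\widehat f(\lambda)\le C\,e^{-2\Theta(\sqrt{H(\lambda)})\sqrt{H(\lambda)}}\qquad\text{for all }\lambda\ne0 .
\end{equation}
\end{thm}

They also showed that compact support can be relaxed in the necessity part \cite[Theorem 1.5]{BGST}. We write $f^\lambda(z)=\int_\R f(z,t)e^{i\lambda t}dt$.

\begin{thm}[Bagchi--Ganguly--Sarkar--Thangavelu]\label{variant}
Let $\Theta$ be as above, with $\int_1^\infty\Theta(t)t^{-1}dt=\infty$, and let $f\in L^1(\He^n)$ satisfy \eqref{decay}. If each $f^\lambda$, $\lambda\neq0$, vanishes on some nonempty open subset of $\C^n$, then $f=0$.
\end{thm}

In \cite{BGST}, necessity rests on a Chernoff type quasi-analyticity theorem for the special Hermite operators. That theorem is derived from one for Laguerre operators \cite{GT1} by means of bi-graded spherical harmonics and a Hecke--Bochner identity; a weaker version from \cite{GT1} would also suffice. To apply it, one estimates all powers of the special Hermite operator on $f^\lambda$ under an extra lower bound on $\Theta$, and then removes this bound with the help of the sufficiency part. Sufficiency in turn uses the asymptotics of Laguerre functions and a geometric estimate for the convergence of an infinite convolution. The version for the Strichartz Fourier transform is obtained by adapting the same proof (see \cite[Section 7]{L}), and we know of no other.

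The proof given here needs none of these tools, and its two halves are independent. For necessity, we observe that the Euclidean Fourier transform of $f^\lambda(z)e^{-|\lambda||z|^2/4}$ at $\eta$ equals $\langle\widehat f(\lambda)\psi,\psi\rangle$, where $\psi$ is a translated and modulated Gaussian. This $\psi$ is concentrated on the part of the spectrum where $\sqrt{H(\lambda)}$ is comparable to $|\eta|$. Hence \eqref{decay} turns into a scalar Ingham estimate, and Jensen's formula finishes the argument. For sufficiency, we convolve smooth radial functions, so that one integration by parts replaces the Laguerre asymptotics, and we pass to the limit by weak compactness. Theorem \ref{variant} follows from the same scalar estimate and the Euclidean theorem of \cite{BRS}, which is not used for Theorem \ref{main}.

The ingredients are classical. The vectors $\psi$ are the coherent states, whose Poisson distribution is familiar from Glauber \cite{G}. The function $\langle\widehat f(\lambda)\psi,\psi\rangle$ is a covariant symbol in the sense of Berezin \cite{B}, and its formula is the usual relation between Weyl and Wick symbols \cite[Chapter 2]{F}. The logarithmic integral argument goes back to Paley and Wiener, and its use along lines in $\R^n$ is pointed out in \cite[Section 2]{BRS}. Infinite convolution is the standard way to build such functions on the line (see \cite{I} and \cite[Theorem 1.3.5]{H}). Its use with radial factors on $\He^n$, the radii of size $\Theta(j)/j$ and the count of the factors are taken from \cite{BGST}. What is new here is the use of coherent states to transfer the decay condition, together with the simplified construction.

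Section 2 fixes the notation and contains a lemma on radial functions. The scalar estimate is proved in Section 3, and Theorems \ref{main} and \ref{variant} are proved in Section 4.

\section{Preliminaries on the Heisenberg group}

Our conventions are those of \cite{BGST}. General references are \cite{F} and \cite{T}.

\subsection{The group and its Fourier transform}
The group $\He^n=\C^n\times\R$ has the product
\[
(z,t)(w,s)=\big(z+w,\ t+s+\tfrac12\Im(z\cdot\bar w)\big),
\]
and its Haar measure is Lebesgue measure. The compact sets $K_r=\{(z,t):|z|\le r,\ |t|\le r^2\}$ satisfy
\begin{equation}\label{boxes}
K_rK_{r'}\subset K_{r+r'},
\end{equation}
because $r^2+r'^2+\frac12rr'\le(r+r')^2$. For $\lambda\ne0$, the Schr\"odinger representation acts unitarily on $L^2(\R^n)$ by
\[
\pi_\lambda(z,t)u(\xi)=e^{i\lambda t}e^{i\lambda(x\cdot\xi+\frac12x\cdot y)}u(\xi+y),\qquad z=x+iy .
\]
The Fourier transform of $f\in L^1(\He^n)$ is
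\[
\widehat f(\lambda)=\int_{\He^n}f(\gamma)\pi_\lambda(\gamma)\,d\gamma=\int_{\C^n}f^\lambda(z)\pi_\lambda(z,0)\,dz,
\]
and for a finite measure we put $\widehat\mu(\lambda)=\int\pi_\lambda\,d\mu$. We have $\|\widehat f(\lambda)\|\le\|f\|_1$, and the transform of a convolution is the product of the transforms. For $g\in L^1(\C^n)$, the Euclidean Fourier transform is denoted by
\[
\cF g(\eta)=\int_{\C^n}g(z)e^{-i\Re(z\cdot\bar\eta)}\,dz .
\]

\subsection{Hermite functions}
The scaled Hermite functions $\Phi^\lambda_\alpha$, $\alpha\in\mathbb N^n$, form an orthonormal basis of $L^2(\R^n)$. The first of them is $\Phi_0^\lambda(\xi)=(|\lambda|/\pi)^{n/4}e^{-|\lambda||\xi|^2/2}$, and their generating function is
\begin{equation}\label{gen}
\sum_\alpha\frac{\zeta^\alpha}{\sqrt{\alpha!}}\,\Phi^\lambda_\alpha(\xi)=\Phi_0^\lambda(\xi)\,e^{\sqrt{2|\lambda|}\,\zeta\cdot\xi-\frac12\zeta\cdot\zeta},\qquad\zeta\in\C^n .
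\end{equation}
Let $E_k$ be the span of the $\Phi_\alpha^\lambda$ with $|\alpha|=k$, and let $P_k$ be the orthogonal projection onto $E_k$. On this space $\sqrt{H(\lambda)}$ is multiplication by
\[
s_k=\sqrt{(2k+n)|\lambda|}.
\]
We suppress the dependence of $E_k$, $P_k$ and $s_k$ on $\lambda$. Condition \eqref{decay} now reads
\begin{equation}\label{decay2}
\|\widehat f(\lambda)u\|^2\le C\sum_{k=0}^\infty e^{-2s_k\Theta(s_k)}\|P_ku\|^2,\qquad u\in L^2(\R^n).
\end{equation}

\subsection{The sublaplacian and radial functions}
The sublaplacian is $\cL=-\sum_{j=1}^n(X_j^2+Y_j^2)$, where
\[
X_j=\partial_{x_j}+\tfrac12y_j\partial_t,\qquad Y_j=\partial_{y_j}-\tfrac12x_j\partial_t
\]
are left invariant. Reversing the signs in front of $\partial_t$ gives the corresponding right invariant fields and the right invariant sublaplacian $\widetilde\cL$. Expanding the squares, we find
\[
\cL-\widetilde\cL=2\partial_t\sum_{j=1}^n(x_j\partial_{y_j}-y_j\partial_{x_j}).
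\]
Hence $\cL\phi=\widetilde\cL\phi$ when $\phi$ is radial, that is, a function of $|z|$ and $t$. The first assertion of the next lemma is well known, and we include its proof for completeness.

\begin{lem}\label{radial}
If $\phi\in C_c^\infty(\He^n)$ is radial, then $\widehat\phi(\lambda)$ maps each $E_k$ into itself, and
\[
\|\widehat\phi(\lambda)u\|\le s_k^{-2}\,\|\cL\phi\|_1\|u\|,\qquad u\in E_k .
\]
\end{lem}

\begin{proof}
Let $u\in E_k$, $v\in E_l$ and $m(\gamma)=\langle\pi_\lambda(\gamma)u,v\rangle$. The derived representation sends $X_j$ to $i\lambda\xi_j$ and $Y_j$ to $\partial_{\xi_j}$. Therefore
\[
\cL m=\langle\pi_\lambda(\cdot)H(\lambda)u,v\rangle=s_k^2m,\qquad
\widetilde\cL m=\langle H(\lambda)\pi_\lambda(\cdot)u,v\rangle=s_l^2m .
\]
Integrating by parts, we get
\[
s_k^2\langle\widehat\phi(\lambda)u,v\rangle=\int_{\He^n}(\cL\phi)\,m=\int_{\He^n}(\widetilde\cL\phi)\,m=s_l^2\langle\widehat\phi(\lambda)u,v\rangle .
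\]
So $\langle\widehat\phi(\lambda)u,v\rangle=0$ for $l\ne k$. The estimate follows from the first equality with $l=k$, since $|m|\le\|u\|\|v\|$.
\end{proof}

\section{A scalar estimate from coherent states}

Throughout this section $\lambda\neq0$ is fixed. The coherent states are the unit vectors $\psi_w=\pi_\lambda(w,0)\Phi_0^\lambda$, $w\in\C^n$. We need two standard formulas for them.

\begin{lem}\label{coherent}
For $z,w\in\C^n$ and $k\ge0$,
\begin{enumerate}
\item $\langle\pi_\lambda(z,0)\psi_w,\psi_w\rangle=e^{i\lambda\Im(z\cdot\bar w)}e^{-|\lambda||z|^2/4}$;
\item $\|P_k\psi_w\|^2=e^{-a}a^k/k!$, where $a=|\lambda||w|^2/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $(w,0)^{-1}(z,0)(w,0)=(z,\Im(z\cdot\bar w))$, it is enough to treat $w=0$. After the substitution $\xi\mapsto\xi-y/2$, the inner product is then
\[
(|\lambda|/\pi)^{n/2}e^{-|\lambda||y|^2/4}\int_{\R^n}e^{i\lambda x\cdot\xi-|\lambda||\xi|^2}d\xi=e^{-|\lambda|(|x|^2+|y|^2)/4}.
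\]

(2) Write $w=x+iy$. Then $\psi_w(\xi)$ is a constant multiple of $\Phi_0^\lambda(\xi)e^{(i\lambda x-|\lambda|y)\cdot\xi}$, and hence of the series \eqref{gen} with $\zeta=(i\lambda x-|\lambda|y)/\sqrt{2|\lambda|}$. Note that $|\zeta|^2=a$. Thus $\|P_k\psi_w\|^2$ is proportional to $\sum_{|\alpha|=k}|\zeta^\alpha|^2/\alpha!=a^k/k!$, and $\|\psi_w\|=1$ determines the constant.
\end{proof}

\begin{prop}\label{transfer}
Let $\Theta:[0,\infty)\to[0,\infty)$ be nonincreasing, and let $f\in L^1(\He^n)$ satisfy \eqref{decay2} for the given $\lambda$. Then the function $g_\lambda(z)=f^\lambda(z)e^{-|\lambda||z|^2/4}$ satisfies
\begin{equation}\label{scalar}
|\cF g_\lambda(\eta)|\le C_\lambda\,e^{-\frac12|\eta|\Theta(2|\eta|)},\qquad\eta\in\C^n .
\end{equation}
\end{prop}

\begin{proof}
As $\cF g_\lambda$ and $\Theta$ are bounded, we may assume that $|\eta|^2\ge n|\lambda|$ and $|\eta|\ge16|\lambda|\Theta(0)$. Put $w=i\eta/\lambda$, so that
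\[
\lambda\Im(z\cdot\bar w)=-\Re(z\cdot\bar\eta),\qquad a=\frac{|\lambda||w|^2}{2}=\frac{|\eta|^2}{2|\lambda|}.
\]
Integrating Lemma \ref{coherent}(1) against $f^\lambda$ gives
\[
\cF g_\lambda(\eta)=\langle\widehat f(\lambda)\psi_w,\psi_w\rangle .
\]
By \eqref{decay2} and Lemma \ref{coherent}(2), it follows that
\begin{equation}\label{poisson}
|\cF g_\lambda(\eta)|^2\le\|\widehat f(\lambda)\psi_w\|^2\le C\sum_{k=0}^\infty p_k\,e^{-2s_k\Theta(s_k)},\qquad p_k=e^{-a}\frac{a^k}{k!}.
\end{equation}

If $a/2\le k\le2a$, then $|\eta|^2/2\le s_k^2\le2|\eta|^2+n|\lambda|$, so that $|\eta|/2\le s_k\le2|\eta|$. Consequently $2s_k\Theta(s_k)\ge|\eta|\Theta(2|\eta|)$. Since $\sum p_k=1$, these terms contribute at most $e^{-|\eta|\Theta(2|\eta|)}$ to the sum in \eqref{poisson}. The remaining terms contribute at most
\[
\sum_{k=0}^\infty p_k\big(2^{a/2-k}+2^{k-2a}\big)=(2/e)^{a/2}+(e/4)^a\le2e^{-a/8}.
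\]
Finally, $a/8=|\eta|^2/(16|\lambda|)\ge|\eta|\Theta(0)\ge|\eta|\Theta(2|\eta|)$. So the whole sum is at most $3e^{-|\eta|\Theta(2|\eta|)}$.
\end{proof}

\section{Ingham's theorem on the Heisenberg group}

In Sections 4.1 and 4.2 we assume that $\int_1^\infty\Theta(t)t^{-1}dt<\infty$ and produce a function $F$ satisfying \eqref{decay}. The converse is proved in Section 4.3.

\subsection{Construction of $F$}
Take a radial $\phi\in C_c^\infty(\He^n)$ with $\phi\ge0$ and $\int\phi=1$, and let
\[
\phi_r(z,t)=r^{-2n-2}\phi(z/r,t/r^2),\qquad r>0 .
\]
Then $\int\phi_r=1$ and $\|\cL\phi_r\|_1=r^{-2}\|\cL\phi\|_1$. Replacing $\phi$ by one of its dilates, we may assume that $\|\cL\phi\|_1\le e^{-1}$. Choose $R$ so that $\phi$ is supported in $K_R$, and put
\[
B=1+\Theta(0),\qquad r_j=\frac{\Theta(j/B)}{j}+2^{-j}\quad(j\ge1).
\]
By the integral test, $\rho=\sum_jr_j$ is finite. In view of \eqref{boxes}, the functions
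\[
G_N=\phi_{r_1}*\phi_{r_2}*\dots*\phi_{r_N}
\]
are probability densities supported in the fixed compact set $K_{R\rho}$. Hence a subsequence of them converges weakly to a probability measure $\mu$ on $K_{R\rho}$. We define
\[
F(\gamma)=\phi*\mu(\gamma)=\int_{\He^n}\phi(\gamma\sigma^{-1})\,d\mu(\sigma).
\]
This function is smooth and compactly supported, and it is nonzero because $\int F=1$.

\subsection{Decay of the Fourier transform of $F$}

\begin{thm}\label{suff}
The function $F$ satisfies \eqref{decay} with $C=e^2$.
\end{thm}

\begin{proof}
Fix $\lambda\ne0$ and $k\geq0$, and write $s=s_k$. By Lemma \ref{radial}, each $\widehat{\phi_{r_j}}(\lambda)$ maps $E_k$ into itself, with norm at most
\[
\min\{1,\ e^{-1}(r_js)^{-2}\}.
\]
If $j\le s\Theta(s)$, then $j/B\le s$, and so $r_j\ge\Theta(s)/j\ge1/s$. Thus the first $\lfloor s\Theta(s)\rfloor$ of these operators have norm at most $e^{-1}$ on $E_k$, while all the others have norm at most $1$. For every $N\ge s\Theta(s)$, the product $\widehat{G_N}(\lambda)$ therefore maps $E_k$ into itself with norm at most $e^{1-s\Theta(s)}$.

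The matrix coefficients of $\pi_\lambda$ are continuous. So, along our subsequence, $\widehat{G_N}(\lambda)\to\widehat\mu(\lambda)$ in the weak operator topology. Hence $\widehat\mu(\lambda)$ also maps $E_k$ into itself, with the same bound. Since the spaces $E_k$ are orthogonal and $\widehat F(\lambda)=\widehat\phi(\lambda)\widehat\mu(\lambda)$, we obtain
\[
\|\widehat F(\lambda)u\|^2\le\|\widehat\mu(\lambda)u\|^2=\sum_{k=0}^\infty\|\widehat\mu(\lambda)P_ku\|^2\le e^2\sum_{k=0}^\infty e^{-2s_k\Theta(s_k)}\|P_ku\|^2 .
\]
This is \eqref{decay2}.
\end{proof}

\subsection{Proofs of the main theorems}
We use the following textbook consequence of Jensen's formula; it is \cite[Theorem 15.19]{R} transferred from the disc by the Cayley map. If an entire function $h\not\equiv0$ is bounded on the closed upper half plane, then
\begin{equation}\label{jensen}
\int_\R\frac{\log|h(\tau)|}{1+\tau^2}\,d\tau>-\infty .
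\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
If the integral converges, Theorem \ref{suff} supplies the function. Suppose that it diverges, and let $f\in C_c(\He^n)$ satisfy \eqref{decay}. Fix $\lambda\ne0$. The function $g_\lambda$ of Proposition \ref{transfer} is supported in some ball $|z|\le A$. For a unit vector $\omega\in\C^n$, the function
\[
h(\tau)=\int_{|z|\le A}g_\lambda(z)\,e^{i\tau(A-\Re(z\cdot\bar\omega))}\,dz,\qquad\tau\in\C,
\]
is entire and is bounded by $\|g_\lambda\|_1$ when $\Im\tau\ge0$. For real $\tau$, \eqref{scalar} gives
\[
|h(\tau)|=|\cF g_\lambda(\tau\omega)|\le C_\lambda e^{-\frac12|\tau|\Theta(2|\tau|)} .
\]
Since
\[
\int_1^\infty\frac{\tau\Theta(2\tau)}{1+\tau^2}\,d\tau\ge\frac12\int_2^\infty\frac{\Theta(t)}{t}\,dt=\infty,
\]
the inequality \eqref{jensen} fails, and so $h\equiv0$. As $\omega$ is arbitrary, $\cF g_\lambda=0$, and hence $f^\lambda=0$. This holds for every $\lambda\ne0$, so $f=0$ by the uniqueness of the Euclidean Fourier transform.
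\end{proof}

For Theorem \ref{variant}, we replace \eqref{jensen} by the Euclidean form of Ingham's theorem \cite[Theorem 2.2(a)]{BRS}, which we state on $\C^n=\R^{2n}$.

\begin{thm}[Bhowmik--Ray--Sen]\label{euclid}
Suppose that $\theta:[0,\infty)\to[0,\infty)$ decreases to zero and $\int_1^\infty\theta(t)t^{-1}dt=\infty$. If $g\in L^1(\C^n)$ vanishes on a nonempty open set and $|\cF g(\eta)|\le Ce^{-|\eta|\theta(|\eta|)}$ for all $\eta$, then $g=0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{variant}]
For each $\lambda\neq0$, the functions $f^\lambda$ and $g_\lambda$ have the same zeros. By Proposition \ref{transfer}, we may apply Theorem \ref{euclid} to $g_\lambda$ with $\theta(t)=\frac12\Theta(2t)$. Hence $f^\lambda=0$ for all $\lambda\ne0$, and $f=0$.
\end{proof}

\begin{rem}
The Chernoff theorem for special Hermite operators \cite[Theorem 1.7]{BGST} is of independent interest, and we have bypassed it rather than reproved it. We also do not address the question, raised at the end of \cite{BGST}, whether in Theorem \ref{variant} it suffices that $f$ vanish on an open subset of $\He^n$.
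\end{rem}

\end{document}
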